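\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\dv}{D^\varphi}
\newcommand{\Qv}{Q^\varphi}
\newcommand{\Pvp}{P_+^\varphi}
\newcommand{\Lc}{L_{\mathrm{c}}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Tr}{\tr_{\cz^4}}

\title[Vacuum Polarization of General Nuclei]{Vacuum Polarization of General Nuclei and the Threshold of Stability in No-Photon Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

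\begin{document}

\begin{abstract}
We construct the renormalized Hamiltonian of Hainzl and Siedentop for every finite nuclear charge distribution $n$ whose point charges are smaller than $1/\alpha$. The exchange term and the Wichmann--Kroll potential, taken to all orders and without cut-off, are bounded by a multiple of the nuclear potential.

The Uehling potential has the exact form bound $(\pi^2+4)L/(6\pi^2)$, where $L=\limsup_{r\to0}\log(1/r)\sup_x n(B(x,r))$. Hence the theorem of Hainzl and Siedentop holds if and only if $L=0$, and the Hamiltonian passes from stability to instability at $\alpha^2L=6\pi^2/(\pi^2+4)$.
\end{abstract}

\maketitle

\section{Introduction}

A nucleus deforms the Dirac sea, and the deformed sea acts back on the electrons. To first order in the nuclear charge this reaction is the potential computed by Uehling \cite{Ue} in 1935. Wichmann and Kroll \cite{WK} studied the higher orders for a point nucleus. They used the explicit solutions of the Dirac--Coulomb equation and removed the ambiguities of the calculation by a regularization. In their result the sea places a point charge on top of the nucleus. Brown, Cahn, and McLerran \cite{BCM} recovered this charge by formal operator and determinant techniques, and Gyulassy \cite{Gy} carried out calculations for nuclei of finite radius.

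Hainzl and Siedentop \cite{HS} gave a mathematical treatment without cut-off. Their renormalized Hamiltonian differs from the Dirac operator by the Uehling potential $U$, an exchange operator $X$, and two terms $P_3$ and $P_4$ which make up the Wichmann--Kroll potential. They proved that all four have form bound zero relative to the kinetic energy, provided $\alpha Z<1$ and the nuclear density is a radial Schwartz function with compactly supported Fourier transform. They also observed that the Uehling potential of a point nucleus is too singular for the kinetic energy; the other three terms were not constructed in that case. Hainzl \cite{Ha} studied the polarization density for nuclear densities in $L^1\cap L^\infty$ of any strength and computed its total charge. The later self-consistent theories of Hainzl, Lewin, and S\'er\'e \cite{HLS} and of Gravejat et al.\ \cite{GLS,GHLS} work with sources of finite Coulomb energy and with a momentum cut-off or a Pauli--Villars regularization.

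The Dirac operator itself needs much less. Esteban, Lewin, and S\'er\'e \cite{ELS} showed that it has a distinguished self-adjoint realization for every finite measure whose point charges are smaller than $1/\alpha$. This raises two questions. Does the renormalized Hamiltonian exist in the same generality? And for which nuclei is it bounded from below?

We answer the first question affirmatively, with no assumption on symmetry, smoothness, or total charge. In particular we obtain the Wichmann--Kroll potential of any molecule of subcritical point nuclei, and we prove that it is the limit of the potentials of smeared nuclei. The second question is then decided by the Uehling potential alone. General criteria for form boundedness relative to $\sqrt{-\Delta}$ are due to Maz'ya and Verbitsky \cite{MV}. Here we need the value of the form bound on the electron space, and we compute it in terms of the nuclear charge. This gives the exact threshold of stability, for any number of electrons. We do not decide what happens on the threshold itself, and we do not treat point charges equal to $1/\alpha$.

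\section{Model}\label{s:model}

Let $\gH=L^2(\rz^3;\cz^4)$, $\bp=-i\nabla$, and $D^0=\alp\cdot\bp+\beta$, and fix $\alpha>0$. We write
\[
\|\psi\|_*^2:=(\psi,|D^0|\psi)
\]
for the kinetic energy. The nuclei are described by a non-negative Borel measure $n$ on $\rz^3$ of total mass $Z\in(0,\infty)$, with potential $\varphi=n*|\cdot|^{-1}$. We call $n$ \emph{admissible} if
\begin{equation}
\alpha\, n(\{x\})<1\qquad\text{for all }x\in\rz^3 .
\end{equation}
By \cite[Theorem 1]{ELS}, the operator $D^0-\alpha\varphi$ on $H^1$ then has exactly one self-adjoint extension $\dv$ with domain in $H^{1/2}$, and its essential spectrum is $\rz\setminus(-1,1)$. We put
\[
\Pvp=\one_{[0,\infty)}(\dv),\qquad \gH_+^\varphi=\Pvp\gH,\qquad \Qv=\Pvp-P_+^0,\qquad \cD=\Pvp H^1 .
\]

Let $R=R_\eta=(D^0+i\eta)^{-1}$. If zero is not an eigenvalue of $\dv$, let $\cC$ be the real axis and $\delta_0=0$. Otherwise pick $\delta_0\in(0,1/4]$ such that $[-\delta_0,0)$ is free of spectrum, and let $\cC$ be the real axis with $[-\delta_0,\delta_0]$ replaced by the half circle through $-i\delta_0$. The spectral theorem and the resolvent equation give
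\begin{equation}\label{eq:Q}
\Qv=\frac1{2\pi}\int_\cC d\eta\,\big((\dv+i\eta)^{-1}-R\big)=\sum_{k=1}^4\alpha^kQ_k,
\end{equation}
where
\[
Q_k=\frac1{2\pi}\int_\rz d\eta\, R(\varphi R)^k\quad(k\le3),\qquad
Q_4=\frac1{2\pi}\int_\cC d\eta\,(R\varphi)^2(\dv+i\eta)^{-1}(\varphi R)^2 .
\]

We call $n$ \emph{regular} if it has a Schwartz density with compactly supported Fourier transform. For regular $n$ the renormalized operator of \cite{HS} is
\begin{equation}\label{eq:dren}
D_{\mathrm{ren}}=\dv-\alpha^2U+\alpha^2X-\alpha^4P_3-\alpha^5P_4 .
\end{equation}
Its terms are the following. The exchange operator has the kernel
\begin{equation}\label{eq:X}
X(x,y)=\frac{\Qv(x,y)}{\alpha|x-y|}.
\end{equation}
Charge renormalization of $Q_1$ produces the Uehling potential $U=u*n$ with
\begin{equation}\label{eq:u}
u(x)=\frac2{3\pi|x|}\int_1^\infty e^{-2|x|t}\Big(1+\frac1{2t^2}\Big)\frac{\sqrt{t^2-1}}{t^2}\,dt .
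\end{equation}
The function $u$ is positive, radially decreasing, and exponentially small at infinity, and
\begin{equation}\label{eq:uas}
u(x)=\Big(\frac2{3\pi}+o(1)\Big)\frac{\log(1/|x|)}{|x|},\qquad x\to0 .
\end{equation}
The term $Q_2$ does not contribute. Finally, for Schwartz functions $\psi$ and $\chi=|\psi|^2*|\cdot|^{-1}$,
\begin{equation}\label{eq:P}
(\psi,P_3\psi)=\int\chi\rho_3,\qquad (\psi,P_4\psi)=\tr(\chi Q_4),
\end{equation}
where $\rho_3(x)=(2\pi)^{-3}\iint e^{i(p-q)\cdot x}\Tr\hat Q_3(p,q)\,dp\,dq$ and $\hat Q_3$ is the kernel of $Q_3$ in momentum space.

We keep \eqref{eq:X} and \eqref{eq:u} for all admissible $n$, and we extend \eqref{eq:P} by continuity. A \emph{regularization} of $n$ is a sequence of regular $n_j$ whose potentials satisfy $\varphi_j\le\varphi$ and $\varphi_j\to\varphi$ almost everywhere. By Newton's theorem an example is $n_j=(\one_{|x|<j}n)*j^3g(j\,\cdot)$, with $g$ a regular radial probability density. The operators $Q_4$ of a regularization are formed with the path $\cC$ of $n$. This matters only if zero is an eigenvalue of $\dv$; the eigenvalues which converge to zero are then counted as electronic.

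Our first result says that everything except the Uehling potential is at most as singular as $\varphi$.

\begin{theorem}\label{t1}
Let $n$ be admissible.
\begin{enumerate}
\item If $n$ is regular, $P_3$ and $P_4$ are multiplications by real functions. In general, the functions $P_3$ and $P_4$ of any regularization of $n$ converge almost everywhere. The limits, again called $P_3$ and $P_4$, do not depend on the regularization.
\item The operator $\Qv$ has a locally integrable kernel, and there is a constant $c$, depending on $\alpha$ and $n$, such that almost everywhere
\begin{equation}\label{eq:main}
|P_3(x)|+|P_4(x)|+\int|X(x,y)|\,dy\le c\,\varphi(x).
\end{equation}
\item The forms of $X$, $P_3$, and $P_4$ are bounded relative to $|D^0|$ on $H^{1/2}$. If $n$ has no point charges, their form bounds are zero.
\end{enumerate}
\end{theorem}

We will see in Lemma \ref{l:res} that $\cD\subset H^{1/2+\epsilon}$ for some $\epsilon>0$. Since $u(x)\le c|x|^{-1-2\epsilon}$, the form of $U$ is finite on $\cD$ by the fractional Hardy inequality. Thus \eqref{eq:dren} is a well-defined form on $\cD$ for every admissible $n$.

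To describe the size of $U$ we introduce
\begin{equation}
L(n):=\limsup_{r\to0}\ \log\frac1r\ \sup_{x\in\rz^3}n\big(B(x,r)\big)\in[0,\infty],\qquad
\Lc:=\frac{6\pi^2}{\pi^2+4}.
\end{equation}
The form bound of $U$ on $\cD$ is the infimum of all $a$ such that $(\psi,U\psi)\le a\|\psi\|_*^2+c_a\|\psi\|^2$ on $\cD$ for some $c_a$. It is infinite if there is no such $a$.

\begin{theorem}\label{t2}
For every admissible $n$, the form bound of $U$ on $\cD$ equals $L(n)/\Lc$. In particular, the four forms $U$, $X$, $P_3$, $P_4$ on $\cD$ all have form bound zero relative to $|D^0|$ if and only if $L(n)=0$.
\end{theorem}

The second sentence follows from the first and Theorem \ref{t1}, because a point charge makes $L(n)$ infinite. The condition $L(n)=0$ holds whenever $n(B(x,r))\le cr^a$ for some $a>0$. This covers all densities in $L^1\cap L^p$ with $p>1$, all $n$ of finite Coulomb energy, and uniformly charged spheres and circles. An extended nucleus need not satisfy it, however. The density $A/(4\pi|x|^3\log^2|x|)$, restricted to a small ball about the origin, has $L(n)=A$ and arbitrarily small total charge.

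In states with $N$ electrons and no positrons the Hamiltonian of \cite{HS} has the energy
\[
\cE_N[\Psi]=\Big(\Psi,\Big(\sum_{i=1}^N(D_{\mathrm{ren}})_i+\sum_{i<l}\frac\alpha{|x_i-x_l|}\Big)\Psi\Big),
\]
where $\Psi$ is a finite linear combination of Slater determinants of elements of $\cD$.

\begin{corollary}\label{c1}
Let $n$ be admissible and $N\ge1$. If $\alpha^2L(n)<\Lc$, then $\cE_N$ is bounded from below and closable. Its closure defines a self-adjoint operator in $\bigwedge^N\gH_+^\varphi$ with form domain $H^{1/2}\cap\bigwedge^N\gH_+^\varphi$. If $\alpha^2L(n)>\Lc$, in particular if $n$ has a point charge, then $\cE_N$ is unbounded from below.
\end{corollary}

\begin{proof}
Let $\alpha^2L(n)<\Lc$, so that $n$ has no point charges. For $\psi\in\cD$ we have $(1-P_+^0)\psi=\Qv\psi$, whence $(\psi,D^0\psi)=\|\psi\|_*^2-2\|\Qv\psi\|_*^2$. The last term has form bound zero by Lemma \ref{l:Q} below, and so has $\varphi$ by \eqref{eq:inf}. The two theorems therefore give
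\[
c^{-1}\|\psi\|_*^2-c\|\psi\|^2\le\cE_1[\psi]\le c\|\psi\|_*^2 .
\]
The repulsion is non-negative and bounded on $H^{1/2}$. So $\cE_N+c$ is equivalent to the square of the $H^{1/2}$-norm. Since $\Pvp$ is bounded on $H^{1/2}$, again by Lemma \ref{l:Q}, the closure has the stated domain.

Let $\alpha^2L(n)>\Lc$. By Theorem \ref{t1},
\[
\cE_1[\psi]\le a'\|\psi\|_*^2+c\|\psi\|^2-\alpha^2(\psi,U\psi)
\]
for some $a'<\infty$, and for every $a'>1$ if $L(n)<\infty$. In either case we can choose $a'<a<\alpha^2L(n)/\Lc$. By Theorem \ref{t2} there are normalized $\psi_k\in\cD$ with $t_k:=\alpha^2(\psi_k,U\psi_k)\ge a\|\psi_k\|_*^2+k$. Then $\cE_1[\psi_k]\le c-(1-a'/a)t_k\to-\infty$.

For $N>1$ fix orthonormal $\phi_2,\dots,\phi_N\in\cD$ and remove from $\psi_k$ its components along them. This changes $\cE_1[\psi_k]$ by $O(t_k^{1/2})$. The remaining contributions to the energy of $\psi_k\wedge\phi_2\wedge\dots\wedge\phi_N$ are bounded, because the functions $|\phi_i|^2*|\cdot|^{-1}$ are bounded.
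\end{proof}

\section{Construction of the Renormalized Hamiltonian}\label{s:con}

In this section we prove Theorem \ref{t1}. The difficulty is that the Coulomb potential scales like the kinetic energy. Counting powers suggests a polarization density of size $\varphi^3$, which is not integrable at a point charge. We overcome this by writing the singular part of the density as the divergence of a field of size $\varphi^2$.

Throughout, $\mu=\alpha n$, $M=\alpha Z$, and $W=\alpha\varphi=\mu*|\cdot|^{-1}$. The letter $V$ stands for $W$ or for a member $\alpha\varphi_j\le W$ of a regularization, and $R^V=R^V_\eta=(D^0-V+i\eta)^{-1}$. We also write
\[
\kappa=(1+|\eta|^2)^{1/2},\qquad E=(\bp^2+\kappa^2)^{1/2},\qquad \|f\|_{(s)}=\||\bp|^sf\| .
\]
Thus $\|\cdot\|_{(s)}$ is the norm of $\dot H^s$, whereas $\|\cdot\|_q$ is that of $L^q$. Generic constants $c$ may depend on $\alpha$, $n$, and the exponents in use, but not on $x$, $\eta$, or the order $k$ of the resolvent expansion.

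\subsection{Coulomb Potentials of Measures}

We use Hardy's inequality $|x|^{-2}\le4\bp^2$ and Kato's inequality $|x|^{-1}\le\frac\pi2|\bp|$. By superposition they give
\begin{equation}\label{eq:HK}
\|W\psi\|\le2M\|\psi\|_{(1)},\qquad W\le\tfrac\pi2M|\bp| .
\end{equation}
We need two more known inequalities. The first, due to Kato \cite{Ka} (see also \cite[Theorem 1.3]{ADV}), is
\begin{equation}\label{eq:KN}
\big\||x|^{-1/2}R_\eta|x|^{-1/2}\big\|\le1,\qquad\eta\in\rz\setminus\{0\} .
\end{equation}
The second, due to Evans, Perry, and Siedentop \cite{EPS} and Tix \cite{Ti}, is
\begin{equation}\label{eq:BR}
(\psi,|x|^{-1}\psi)\le c_0\|\psi\|_*^2\quad\text{for }\psi\in\gH_+^0\cap H^{1/2},\qquad c_0=\frac12\Big(\frac\pi2+\frac2\pi\Big).
\end{equation}
By \cite{EPS} the constant $c_0$ cannot be lowered, even if a multiple of $\|\psi\|^2$ is added on the right. Note that $1/\Lc=2c_0/(3\pi)$.

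For a finite measure $\sigma\ge0$ let
\[
\omega_\sigma(r)=\sup_x\sigma(B(x,r)),\qquad W_{\sigma,r}=\sigma*\big(\one_{|\cdot|<r}|\cdot|^{-1}\big).
\]
As $r\to0$, $\omega_\sigma(r)$ tends to the largest point mass of $\sigma$. Indeed, the centers of shrinking balls of mass at least $\delta>0$ stay bounded, and any accumulation point carries mass at least $\delta$.

\begin{lemma}\label{l:loc}
With a universal constant $c$,
\begin{align}
\|W_{\sigma,r}\psi\|&\le2\omega_\sigma(2r)\big(\|\psi\|_{(1)}+cr^{-1}\|\psi\|\big),&&\psi\in H^1,\label{eq:loc1}\\
(\psi,W_{\sigma,r}\psi)&\le\omega_\sigma(2r)\big(\sqrt{c_0}\|\psi\|_*+cr^{-1/2}\|\psi\|\big)^2,&&\psi\in\gH_+^0\cap H^{1/2}.\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B(0,1))$ be real, even, and normalized in $L^2$, and put $\zeta_y(x)=r^{-3/2}\zeta((x-y)/r)$. Then $\int\zeta_y^2\,dy=1$. On the support of $\zeta_y$ only the charge in $B(y,2r)$ contributes to $W_{\sigma,r}$. For a matrix-valued multiplier $T$, Plancherel's theorem gives
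\begin{equation}\label{eq:av}
\int(\zeta_y\psi,T(\bp)\zeta_y\psi)\,dy=\big(\psi,(T*|\hat\zeta_0|^2)(\bp)\psi\big).
\end{equation}
Hardy's inequality for $\zeta_y\psi$ and \eqref{eq:av} with $T(\bp)=\bp^2$ yield \eqref{eq:loc1}.

By \eqref{eq:BR} and Kato's inequality,
\[
(\zeta_y\psi,W_{\sigma,r}\zeta_y\psi)\le\omega_\sigma(2r)\Big(\sqrt{c_0}\|\zeta_y\psi\|_*+\sqrt{\pi/2}\,\|(1-P_+^0)\zeta_y\psi\|_*\Big)^2 .
\]
We integrate over $y$ and use Minkowski's inequality. Then we apply \eqref{eq:av} to $T=|D^0|$ and to $T=(|D^0|-D^0)/2$. Both symbols are Lipschitz, so the convolution changes them by $O(1/r)$. The second operator annihilates $\psi$. This proves \eqref{eq:loc2}.
\end{proof}

Since $W\le W_{\mu,r}+M/r$, we obtain for $n$ without point charges and every $\delta>0$
\begin{equation}\label{eq:inf}
\|W\psi\|\le\delta\|\psi\|_{(1)}+c_\delta\|\psi\|,\qquad W\le\delta|\bp|+c_\delta .
\end{equation}
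The second inequality follows from the first, since the square root is operator monotone.

The next lemma is the key step of \cite{ELS}, which goes back to Nenciu's method \cite{Ne}. We include a short proof.

\begin{lemma}\label{l:BS}
There are $\nu\in(0,1)$ and $\eta_0>\delta_0$ such that $\|W^{1/2}R_\eta W^{1/2}\|\le\nu$ for real $\eta$ with $|\eta|\ge\eta_0$.
\end{lemma}

\begin{proof}
Given $\delta\in(0,1)$, split $\mu$ into finitely many point masses $\nu_i$ at points $z_i$ and a rest $\sigma$ whose point masses are less than $\delta$. Choose $r$ such that $\omega_\sigma(2r)\le\delta$ and the balls $B(z_i,r)$ have disjoint closures. Put
\[
v_i=\nu_i^{1/2}|x-z_i|^{-1/2}\one_{B(z_i,r)},\qquad w=(W_{\sigma,r}+M/r)^{1/2} .
\]
Then $W^{1/2}\le\sum_iv_i+w$, and we may replace $W^{1/2}$ by this majorant. By \eqref{eq:KN} and the disjointness of the supports, $\|\sum_iv_iRv_i\|\le\max_i\nu_i$. For $i\ne l$ the Hilbert--Schmidt norm of $v_iRv_l$ tends to zero as $|\eta|\to\infty$, because the kernel of $R$ decays exponentially (see \eqref{eq:G}). Moreover, $\|wE^{-1/2}\|^2\le\|w^2E^{-1}\|\le2\delta+c/(r\kappa)$ by \eqref{eq:loc1}, and $\|\sum_iv_iE^{-1/2}\|^2\le\pi M/2$. Since $|R|=E^{-1}$,
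\[
\limsup_{|\eta|\to\infty}\|W^{1/2}RW^{1/2}\|\le\max_x\mu(\{x\})+c\sqrt\delta .
\]
This is less than one for small $\delta$.
\end{proof}

We split the path into $\cC_\infty=\{\eta\in\rz:|\eta|\ge\eta_0\}$ and the bounded rest $\cC_0$. The constants in all estimates on $\cC_\infty$ below are independent of $V$. On $\cC_0$ they depend on $V$ only through $\sup_{\cC_0}\|R^V_\eta\|$. This is finite for $V=W$, and we show in Subsection \ref{ss:lim} that it is eventually bounded along a regularization.

\begin{lemma}\label{l:res}
There are $\epsilon\in(0,1/4]$ and $\gamma<1$ such that the following holds for $|s-1/2|\le\epsilon$. For $\eta\in\cC_\infty$ and $k\ge0$,
\begin{equation}\label{eq:pow}
\|(VR)^kf\|_{(-s)}\le c\gamma^k\|f\|_{(-s)} .
\end{equation}
For these $\eta$ we have $R^V=\sum_{k\ge0}R(VR)^k$ and
\begin{equation}\label{eq:half}
\|R^Vf\|_*\le c\kappa^{-1/2}\|f\| .
\end{equation}
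Moreover, $R^V$ is bounded from $H^{-s}$ to $H^{1-s}$, uniformly on $\cC$.
\end{lemma}

\begin{proof}
Write $V=vSv$ with $v=W^{1/2}$ and $0\le S\le1$. Then $(VR)^k=vS(vRvS)^{k-1}vR$. By Lemma \ref{l:BS} and \eqref{eq:HK}, its norm on $\dot H^{-1/2}$ is at most $c\nu^k$. By \eqref{eq:HK} and duality, its norms on $L^2$ and $\dot H^{-1}$ are at most $(2M)^k$. Interpolation gives \eqref{eq:pow} for $s$ near $1/2$.

For $f\in\gH$ the function $\psi=R^Vf$ lies in $H^{1/2}$ and solves $\psi=Rf+RV\psi$. Hence $(1-VR)V\psi=VRf$ in $\dot H^{-1/2}$, and
\[
R^V=R+R\sum_{k\ge0}(VR)^k\,VR .
\]
By interpolation $V$ maps $\dot H^{1-s}$ boundedly to $\dot H^{-s}\subset H^{-s}$. This gives the mapping property on $\cC_\infty$. For $s=1/2$ it also gives $\|R^Vf\|_*\le c\|Rf\|_*$, hence \eqref{eq:half}. On $\cC_0$ we use
\[
R^V_\eta=R^V_{\eta_0}+z(R^V_{\eta_0})^2+z^2R^V_{\eta_0}R^V_\eta R^V_{\eta_0},\qquad z=i(\eta_0-\eta).\qedhere
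\]
\end{proof}

\subsection{Iterated Resolvent Kernels}

For real $\eta$ the kernel of $R$ is obtained by applying $D^0-i\eta$ to $e^{-\kappa|x|}/(4\pi|x|)$. On the half circle one replaces $\kappa$ by $\sqrt{1+\eta^2}$. In both cases
\begin{equation}\label{eq:G}
|R(y,x)|\le cG(y-x),\qquad G(y):=|y|^{-2}e^{-\kappa|y|/2}.
\end{equation}
Fix $x$ with $W(x)<\infty$. The relevant dimensionless quantity is
\[
m:=W(x)/\kappa .
\]
The next lemma extracts up to one power of $m$ from each factor $W$, although $W$ may be unbounded in every neighborhood of $x$.

\begin{lemma}\label{l:chain}
Let $F_1=W\,G(\cdot-x)$ and $F_{k+1}=W\,(G*F_k)$. If $k\le3$, $1\le q<3$, and $3-3/q<\theta\le k$, then
\[
\|F_k\|_q\le c\,\kappa^{3-3/q}m^\theta .
\]
\end{lemma}

\begin{proof}
The constant will depend on $\mu$ only through $M$. By translation and dilation we may therefore assume $x=0$ and $\kappa=1$. The triangle inequality gives
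\[
\frac1{|y||y-z|}\le\frac1{|z|}\Big(\frac1{|y|}+\frac1{|y-z|}\Big),
\]
which is the $3G$ inequality of potential theory. Integration against $\mu$ shows that $W(y)\le m|y|W'(y)$, where $W'$ is the Coulomb potential of a measure of mass two. With $t=\theta/k\in(0,1]$ we get
\[
W(y)\le m^t|y|^t\,(W+W')(y).
\]

We insert this into
\[
F_k(y_k)=\int\prod_{i=1}^kW(y_i)G(y_i-y_{i-1})\,dy_1\cdots dy_{k-1},\qquad y_0=0 .
\]
With $d_i=|y_i-y_{i-1}|$ we have
\[
\prod_i|y_i|^t\le c\,d_1^t\sum_ld_l^{\theta-t},\qquad \prod_ie^{-d_i/2}\le\prod_ie^{-d_i/4}e^{-|y_i|/12}.
\]
So $F_k$ is bounded by $cm^\theta$ times a sum of $k$ integrals of the same form. In them $W$ is replaced by $w=(W+W')e^{-|\cdot|/12}$, and the $i$-th factor $G$ by $g_i=|\cdot|^{\tau_i-2}e^{-|\cdot|/4}$. The exponents satisfy $\tau_1>0$, $0\le\tau_i\le2$ for $i\ge2$, and $\sum_i\tau_i=\theta$.

Say that a function has order $o\in[0,3)$ if, for each $1\le r<3/o$, its $L^r$-norm is bounded in terms of $M$ and the exponents. Then $w$ has order $1$, and $g_i$ has order $(2-\tau_i)_+$. By H\"older's inequality, orders add under multiplication as long as the sum is less than $3$. By Young's inequality, the convolution of functions of orders $o$ and $o'$ has order $(o+o'-3)_+$. Thus $wg_1$ has order $\max(1,3-\tau_1)$, and the step $F\mapsto w\,(g_i*F)$ changes the order $o$ to $\max(1,o-\tau_i)$. The final order is $\max(1,3-\theta)$, which is less than $3/q$.
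\end{proof}

We now define the matrix-valued functions
\[
f_k=f_k(\eta,x)=(VR_\eta)^k\delta_x,
\]
so that $f_0=\delta_x$ and $f_1(y)=V(y)R(y,x)$. For $1\le k\le3$ we have $|f_k|\le cF_k$, and for larger $k$ we write $f_k=(VR)^{k-3}f_3$. Sobolev's inequality states that $\|f\|_{(-s)}\le c\|f\|_q$ if $3-3/q=3/2-s$. So Lemmas \ref{l:res} and \ref{l:chain} give
\begin{equation}\label{eq:f}
\|f_k\|_{(-s)}\le c\gamma^k\kappa^{3/2-s}m^\theta\qquad\text{if }|s-\tfrac12|\le\epsilon,\quad\tfrac32-s<\theta\le\min(k,3).
\end{equation}
This holds for $\eta\in\cC_\infty$, and for all $\eta\in\cC\cup\rz$ if $k\le3$. Taking $s=1/2+\epsilon$ and using $\|Rf\|\le c\kappa^{s-1}\|f\|_{(-s)}$, we find for $k\ge1$
\begin{equation}\label{eq:Rf}
\|Rf_k\|\le c\gamma^k\kappa^{1/2}m^\theta,\qquad1-\epsilon<\theta\le\min(k,3).
\end{equation}
It is essential that exponents $\theta<1$ are allowed here. This is why we left the value $s=1/2$ in Lemma \ref{l:res}.

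For matrix-valued functions let $\langle f,g\rangle=\int f(y)^*g(y)\,dy$. For real $\eta$ and $\eta'=\pm\eta$ put
\[
\Lambda_{a,b}(\eta',\eta;x)=\big\langle R_{-\eta'}f_a(-\eta',x),\,R_\eta f_b(\eta,x)\big\rangle .
\]
This is the diagonal of the kernel of $R_{\eta'}(VR_{\eta'})^aR_\eta(VR_\eta)^b$. If $a$ or $b$ vanishes, the bracket is the pairing of $H^{-1/2-\epsilon}$ with $H^{1/2+\epsilon}$.

\begin{lemma}\label{l:loop}
Let $a+b\ge3$. If $\eta\in\cC_\infty$, or if $a+b=3$ and $\eta\in\rz$, then
\[
|\Lambda_{a,b}(\eta',\eta;x)|\le c\gamma^{a+b}\kappa\min(m^{2-\epsilon},m^3).
\]
\end{lemma}

\begin{proof}
If $a,b\ge1$, then \eqref{eq:Rf} gives the bound $c\gamma^{a+b}\kappa m^\theta$ for every $\theta\in(2-2\epsilon,3]$. If $a=0$, we use \eqref{eq:f} with $s=1/2-\epsilon$:
\[
|\Lambda_{0,b}|\le c\|E^{s-2}\delta_x\|\,\|E^{-s}f_b\|\le c\kappa^{s-1/2}\gamma^b\kappa^{3/2-s}m^\theta,\qquad\theta\in(1+\epsilon,3].
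\]
The case $b=0$ is symmetric. Both ranges contain $2-\epsilon$ and $3$.
\end{proof}

\subsection{The Exchange Energy}

\begin{lemma}\label{l:X}
The operator $\Qv$ has a locally integrable kernel, and
\[
\int\frac{|\Qv(y,x)|}{|y-x|}\,dy\le cW(x).
\]
\end{lemma}

\begin{proof}
Here $V=W$. Let $h=G*|\cdot|^{-1}$. Then
\begin{equation}\label{eq:h}
h(z)\le c(\kappa|z|)^{-t},\qquad0<t\le1 .
\end{equation}
For $t=1$ this is Newton's theorem, and for $t<1$ it follows from $G(y)\le c\kappa^{-t}|y|^{-2-t}$. We split the integrand in \eqref{eq:Q} as $RWR+RWR^WWR$.

\textbf{First order.} Here we may integrate over the real axis. By \eqref{eq:G} and Newton's theorem, $\int|(RWR)(y,x)|\,dy\le c\kappa^{-2}W(x)$. So the $\eta$-integral of the kernel converges absolutely. It is linear in $\mu$, and it suffices to prove the estimate for $W(z)=1/|z|$.

Put $\lambda=1/|x|$. By \eqref{eq:h} with $t=1/2$, the region $|\eta|<\lambda$ contributes at most
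\[
c\int_{|\eta|<\lambda}\frac{d\eta}{|\eta|^{1/2}}\int\frac{dz}{|z-x|^{5/2}|z|}=\frac c{|x|}.
\]
For $|\eta|>\lambda$ we write $|z|^{-1}=(|z|^{-1}-|x|^{-1})+|x|^{-1}$. The bracket has modulus at most $|z-x|/(|z||x|)$. Since $h(z)G(z)\le c\kappa^{-3/2}|z|^{-7/2}$, it contributes at most
\[
\frac c{|x|}\int_{|\eta|>\lambda}\frac{d\eta}{|\eta|^{3/2}}\int\frac{dz}{|z-x|^{5/2}|z|}=\frac c{|x|}.
\]
The constant $|x|^{-1}$ multiplies the kernel of
\[
\int_{|\eta|>\lambda}R^2\,d\eta=i(R_{-\lambda}-R_\lambda)=-\frac{2\lambda}{\bp^2+1+\lambda^2}.
\]
This kernel is bounded by $\lambda e^{-\lambda|y-x|}/|y-x|$, so the contribution is again at most $c/|x|$.

\textbf{Higher orders.} The kernel of $RWR^WWR$ is $(RWg)(y)$ with $g=R^Wf_1$. We have
\[
\|g\|\le c\kappa^{1/2}m^\theta,\qquad1-\epsilon<\theta\le1 .
\]
On $\cC_\infty$ this follows by summing \eqref{eq:Rf}. On $\cC_0$ it follows from \eqref{eq:f} and the last assertion of Lemma \ref{l:res}. Next, the Schwarz inequality gives $W^2\le M\mu*|\cdot|^{-2}$. With \eqref{eq:h} and Jensen's inequality we obtain, for $1/2<t\le1$,
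\[
\|h(\cdot-x)W\|^2\le c\kappa^{-2t}\int|x-z|^{1-2t}\,d\mu(z)\le c\kappa^{-1}m^{2t-1}.
\]
Suitable choices of $\theta$ and $t$ now yield
\[
\int\frac{|(RWg)(y)|}{|y-x|}\,dy\le c\|h(\cdot-x)W\|\,\|g\|\le c\min(m^{1-\epsilon/2},m^{3/2}).
\]
The integral of the right side over $\cC$ is at most $cW(x)$. Since $W$ is locally integrable, Fubini's theorem identifies the sum of the integrated kernels with the kernel of $\Qv$.
\end{proof}

\subsection{The Wichmann--Kroll Potential}\label{ss:WK}

We first write down the potentials and estimate them. Afterwards we show that they agree with \eqref{eq:P}. Define the vector fields
\begin{gather*}
\bj_k(\eta,x)=\frac ik\sum_{a+b=k}b\,\Tr\big(\alp\,\Lambda_{a,b}(\eta,\eta;x)\big),\\
\bJ_3=\frac1{2\pi}\int_\rz\bj_3\,d\eta,\qquad\bJ_4=\frac1{2\pi}\sum_{k\ge4}\int_{\cC_\infty}\bj_k\,d\eta,
\end{gather*}
and the density
\begin{multline}\label{eq:rho}
\rho(x)=\frac1{2\pi}\int_{\cC_0}\Tr\big\langle f_2(-\bar\eta,x),R^V_\eta f_2(\eta,x)\big\rangle\,d\eta\\
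-\frac{\eta_0}\pi V(x)\sum_{k\ge4}\frac1k\sum_{a+b=k-1}\Tr\Lambda_{a,b}(-\eta_0,\eta_0;x).
\end{multline}
We regard $\bJ_3$ and $\bJ_4$ as dipole densities and set
\begin{equation}\label{eq:Pnew}
\begin{split}
\alpha^3P_3(x)&=\int\frac{x-y}{|x-y|^3}\cdot\bJ_3(y)\,dy,\\
\alpha^4P_4(x)&=\int\frac{x-y}{|x-y|^3}\cdot\bJ_4(y)\,dy+\int\frac{\rho(y)}{|x-y|}\,dy .
\end{split}
\end{equation}

\begin{lemma}\label{l:P}
The sums and integrals defining \eqref{eq:Pnew} converge absolutely where $W(x)<\infty$, and $|P_3|+|P_4|\le cW$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:loop},
\begin{equation}\label{eq:J}
|\bJ_3|+|\bJ_4|\le c\int_\rz\kappa\min(m^{2-\epsilon},m^3)\,d\eta\le c\min(W^2,W^3).
\end{equation}
Since $W^2\le M\mu*|\cdot|^{-2}$ and $|\cdot|^{-2}*|\cdot|^{-2}=\pi^3|\cdot|^{-1}$, the dipole terms are bounded by $cW$.

For the first term of \eqref{eq:rho} we use Lemma \ref{l:res} and \eqref{eq:f}, with $s=1/2$ and with $\theta=(3-\epsilon)/2$ or $\theta=2$. For the second we use Lemma \ref{l:loop}. The result is
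\[
|\rho|\le c\min(W^{3-\epsilon},W^4)\le c\,\Phi(W),\qquad\Phi(t):=\int_0^t\min(\tau^{2-\epsilon},\tau^3)\,d\tau .
\]
The function $\Phi$ is convex, so $\Phi(W)\le M^{-1}\mu*\Phi(M/|\cdot|)$. The function $\Phi(M/|\cdot|)$ is radial and integrable. By Newton's theorem its potential is at most $c/|\cdot|$. Hence $|\rho|*|\cdot|^{-1}\le cW$.
\end{proof}

The next lemma rests on a familiar formal observation: the total charge of each term of the resolvent expansion is a derivative in $\eta$ (compare the determinants in \cite{BCM}). We use a local version of it. The third order needs separate care, since it is known to depend on the order of the integrations; see \cite{Gy}.

\begin{lemma}\label{l:id}
If $V$ comes from a regular charge distribution and $D^0-V+i\eta$ is invertible on $\cC$, then \eqref{eq:Pnew} and \eqref{eq:P} define the same forms.
\end{lemma}

\begin{proof}
In this proof constants may depend on $V$ and $\psi$. Let $\psi$ be a Schwartz function, $\chi=|\psi|^2*|\cdot|^{-1}$, and $A=-i\alp\cdot\nabla\chi$. We have $[\chi,R]=RAR$ and $i\partial_\eta R=R^2$. Differentiating and commuting $\chi$ to the right gives
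\begin{multline}\label{eq:id}
i\partial_\eta\,\chi(VR)^k=\sum_{j=1}^k(VR)^j\chi R(VR)^{k-j}\\
+\sum_{1\le l\le j\le k}(VR)^lAR(VR)^{j-l}R(VR)^{k-j}.
\end{multline}
The functions $V$, $\chi$, and $A$ belong to $L^4\cap L^\infty$. The Kato--Seiler--Simon inequality $\|f(x)g(\bp)\|_{\gS_4}\le c\|f\|_4\|g\|_4$ \cite[Theorem 4.1]{Si} gives $\|fR\|_{\gS_4}^4\le c\|f\|_4^4/\kappa$. Thus the terms of the second sum are trace class for $k\ge3$, with trace norm $O(\kappa^{-2})$. For $k\ge4$ all terms of \eqref{eq:id} are trace class.

The traces below are the integrals of the corresponding diagonals. Indeed, each diagonal was defined as a scalar product of two vectors whose squared norms are locally integrable in $x$; take $\theta<3/2$ in \eqref{eq:f}. After restriction to a ball the operator is therefore a product of two Hilbert--Schmidt operators, for which the statement is clear. One then lets the ball exhaust $\rz^3$.

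There are $k-a$ pairs $(l,j)$ with $j-l=a$. By cyclicity, the trace of the second sum in \eqref{eq:id} is thus $-k\int\nabla\chi\cdot\bj_k$.

$\mathbf{P}_4$: For $k\ge4$ and $\eta\in\cC_\infty$ we obtain
\begin{equation}\label{eq:tr}
\tr\chi R(VR)^k=\frac ik\partial_\eta\tr\chi(VR)^k+\int\nabla\chi\cdot\bj_k .
\end{equation}
By \eqref{eq:pow} with $s=1/2$ we have $\|R(VR)^{k-4}\|\le c\gamma^k/\kappa$, and hence $\|R(VR)^k\|_{\gS_1}\le c\gamma^k\kappa^{-2}$. So the contribution of $\cC_\infty$ to $\alpha^4\tr(\chi Q_4)$ is the sum over $k\ge4$ of the integrals of \eqref{eq:tr}, divided by $2\pi$. The last term of \eqref{eq:tr} gives $\int\nabla\chi\cdot\bJ_4$.

Since $\tr\chi(VR)^k\to0$ as $|\eta|\to\infty$, the derivative leaves only boundary terms at $\pm\eta_0$. With $R_\pm=R_{\pm\eta_0}$ and $R_--R_+=2i\eta_0R_-R_+$ they are
\[
\frac i{2\pi k}\tr\chi\big[(VR_-)^k-(VR_+)^k\big]=-\frac{\eta_0}{\pi k}\sum_{a+b=k-1}\tr\chi VR_-(VR_-)^aR_+(VR_+)^b .
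\]
These terms and the contribution of $\cC_0$ add up to $\int\chi\rho$. Hence
\[
\alpha^4\tr(\chi Q_4)=\int\nabla\chi\cdot\bJ_4+\int\chi\rho,
\]
which is the claim for $P_4$ by Fubini's theorem.

$\mathbf{P}_3$: Let $\Theta=\one_{|\bp|\le K}$. We multiply \eqref{eq:id} for $k=3$ by $\Theta$, take the trace, and integrate over $\rz$. The left side gives zero, since $\Theta\chi\in\gS_4$ and $\|VR\|_{\gS_4}\to0$. As $K\to\infty$, the second sum tends to $-6\pi\int\nabla\chi\cdot\bJ_3$ by dominated convergence. Each of the three terms of the first sum equals
\begin{equation}\label{eq:mom}
(2\pi)^{-6}\int_{|p_4|\le K}I(p_1,\dots,p_4)\prod_{i=1}^4\hat h_i(p_{i-1}-p_i)\,dp_i,\qquad p_0=p_4 .
\end{equation}
Here $(h_1,\dots,h_4)$ is a cyclic permutation of $(\chi,V,V,V)$, and
\[
I(p_1,\dots,p_4)=\int_\rz\Tr\prod_{i=1}^4(\alp\cdot p_i+\beta+i\eta)^{-1}\,d\eta .
\]

The function $I$ is cyclically invariant, and it vanishes when all $p_i$ coincide. Since $\hat V$ has compact support, the differences $p_i-p_4$ are bounded in \eqref{eq:mom}. The mean value theorem therefore gives
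\[
|I|\le c\int_\rz(p_4^2+\kappa^2)^{-5/2}\,d\eta\le c(1+|p_4|)^{-4}.
\]
All $\hat h_i$ lie in $L^{4/3}$. By Young's inequality, \eqref{eq:mom} thus converges absolutely without the restriction on $p_4$. So the three terms have the same limit, and by the definition of $\rho_3$ this limit is $2\pi\alpha^3\int\chi\rho_3$. We conclude that $\alpha^3\int\chi\rho_3=\int\nabla\chi\cdot\bJ_3$.
\end{proof}

\subsection{Removal of the Regularization}\label{ss:lim}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $V_j=\alpha\varphi_j$ come from a regularization. Since $W$ is in weak $L^3$, it belongs to $L^p+L^4$ for $p=3/(1+2\epsilon)$. By dominated convergence, $V_j\to W$ in that space. By Sobolev's inequality, $W-V_j\to0$ in the norm of operators from $H^{1/2+\epsilon}$ to $H^{-1/2-\epsilon}$. Lemma \ref{l:res} and the identity
\[
R^W_{\eta_0}-R^{V_j}_{\eta_0}=R^W_{\eta_0}(W-V_j)R^{V_j}_{\eta_0}
\]
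show that $D^0-V_j\to\dv$ in the norm resolvent sense. Thus for large $j$ the resolvents $R^{V_j}_\eta$ exist and are uniformly bounded on $\cC_0$, and all our estimates are uniform in $j$. Being uniformly bounded from $H^{-1/2}$ to $H^{1/2}$, these resolvents also converge weakly as operators between those spaces.

Fix $\eta$, and fix $x$ with $W(x)<\infty$. For $k\le3$ the functions $f_k$ formed with $V_j$ converge to those formed with $W$ in the spaces $L^q$ of Lemma \ref{l:chain}, by dominated convergence. Moreover, $V_j\to W$ strongly as operators from $\dot H^{1-s}$ to $\dot H^{-s}$, since the operators are uniformly bounded and converge on $C_c^\infty$. So every $f_k$ converges in the norms used in \eqref{eq:f}. Consequently $\Lambda_{a,b}$ and the first integrand in \eqref{eq:rho} converge.

The majorants in the proof of Lemma \ref{l:P} do not depend on $j$. By dominated convergence, the potentials \eqref{eq:Pnew} formed with $V_j$ converge to those formed with $W$ wherever $W$ is finite. By Lemma \ref{l:id} the former are the potentials \eqref{eq:P} of $n_j$, and they are real because $Q_3$ and $Q_4$ are self-adjoint. This proves part (1).

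Part (2) follows from Lemmas \ref{l:X} and \ref{l:P} and from $\Qv(x,y)=\Qv(y,x)^*$. The same symmetry gives
\[
|(\psi,X\psi)|\le\iint|X(x,y)|\,|\psi(x)|^2\,dx\,dy\le c(\psi,\varphi\psi).
\]
Part (3) now follows from \eqref{eq:HK} and \eqref{eq:inf}.
\end{proof}

We remark that for a single point nucleus with $\alpha Z<1$, inequality \eqref{eq:KN} allows $\nu=\alpha Z$ and any $\eta_0>0$. The density $\rho$ disappears as $\eta_0\to0$. So the expansion of the Wichmann--Kroll potential in powers of $\alpha Z$ converges for all $\alpha Z<1$. Its sum is the potential of a pure dipole density, which by \eqref{eq:J} is bounded by $c\min(|x|^{-2},|x|^{-3})$.

\section{Proof of the Exact Form Bound of the Uehling Potential}\label{s:U}

We write $L=L(n)$ and $\omega=\omega_n$. The idea is that the logarithm in \eqref{eq:uas} varies slowly. An electron localized on a small scale $r$ therefore sees a Coulomb potential of charge at most $(2/3\pi)\log(1/r)\,\omega(r)$, to which \eqref{eq:BR} applies. We begin by comparing $\gH_+^\varphi$ with $\gH_+^0$.

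\begin{lemma}\label{l:Q}
If $n$ has no point charges, then $\|\Qv\psi\|_*\le\delta\|\psi\|_*+c_\delta\|\psi\|$ for every $\delta>0$ and all $\psi\in H^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:inf} the domain of $\dv$ is $H^1$, and $WR^W$ is uniformly bounded on $\cC$. We have $R^W-R=R(1+WR^W)WR$ and $\int_\cC\|R^*\phi\|^2|d\eta|\le c\||D^0|^{-1/2}\phi\|^2$. Hence \eqref{eq:Q}, the Schwarz inequality, and \eqref{eq:inf} give
\[
\|\Qv\psi\|_*^2\le c\int_\cC\|WR\psi\|^2|d\eta|\le c\delta^2\|\psi\|_*^2+c_\delta\|\psi\|^2,
\]
with $c$ independent of $\delta$.
\end{proof}

For an interval $I$ let $U_I=(u\one_{|\cdot|\in I})*n$.

\begin{lemma}\label{l:U}
Let $L<\infty$ and $0<r'\le r$. Then $\|U_{[r,\infty)}\|_\infty\le c/r$. If $\hat\psi$ is supported in $|p|\le1/r$, then
\[
\|U_{[0,r')}\psi\|\le\frac cr\Big(\frac{r'}r\Big)^{1/4}\|\psi\| .
\]
In particular, $\|U\psi\|\le cr^{-1}\|\psi\|$ for such $\psi$.
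\end{lemma}

\begin{proof}
Let $\ell(s)=\log(2+1/s)$. Then $\omega(s)\le c/\ell(s)$ for all $s>0$, and $u(x)\le c\ell(|x|)/|x|$. Hence $\|U_{[s,2s)}\|_\infty\le c/s$. Summation over $s=r,2r,\dots$ gives the first claim.

Let $B$ be a ball of radius $r$ and let $2s\le r$. Then $\int_BU_{[s,2s)}\le cs^2\ell(s)\omega(2r)$. Together with the supremum bound this gives
\[
\int_BU_{[s,2s)}^2\le cs\,\frac{\ell(s)}{\ell(r)}\le c(sr)^{1/2}.
\]
Summing the norms over $s=r'/2,r'/4,\dots$ yields $\int_BU_{[0,r')}^2\le c(rr')^{1/2}$.

Finally, $\psi=g_r*\psi$, where $g_r=r^{-3}g(\cdot/r)$ for a fixed Schwartz function $g$. Thus $|\psi|^2\le c|g_r|*|\psi|^2$, and
\[
\|U_{[0,r')}\psi\|^2\le cr^{-3}\sup_B\int_BU_{[0,r')}^2\ \|\psi\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\textbf{Upper bound.} Let $L<\infty$. Decompose $\psi\in H^{1/2}$ into the pieces $\psi_i=\one_{[2^i,2^{i+1})}(|D^0|)\psi$, $i\in\mathbb Z$, which vanish for $i<0$. Applying Lemma \ref{l:U} to the piece of lower momentum gives
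\begin{equation}\label{eq:off}
|(\psi_i,U\psi_j)|\le c\,2^{-|i-j|/2}\|\psi_i\|_*\|\psi_j\|_* .
\end{equation}
Hence $(\psi,U\psi)\le c\|\psi\|_*^2$, first for finite sums and then, by Fatou's lemma, on $H^{1/2}$.

To find the constant we average over long windows of momenta, in the spirit of the IMS localization formula. Fix a positive integer $K$ and put $\Psi_l=\psi_l+\dots+\psi_{l+K-1}$. Then
\[
\frac1K\sum_l(\Psi_l,U\Psi_l)=\sum_{i,j}\Big(1-\frac{|i-j|}K\Big)_+(\psi_i,U\psi_j).
\]
By \eqref{eq:off},
\begin{equation}\label{eq:fej}
(\psi,U\psi)\le\frac1K\sum_l(\Psi_l,U\Psi_l)+\frac cK\|\psi\|_*^2,\qquad\frac1K\sum_l\|\Psi_l\|_*^2=\|\psi\|_*^2 .
\end{equation}

Assume now $\psi\in\gH_+^0$, so that $\Psi_l\in\gH_+^0$. Fix $\delta\in(0,1)$ and put $\lambda=2^l$, $r_1=\delta2^{-K}/\lambda$, and $r_2=1/(\delta\lambda)$. Since $\lambda\|\Psi_l\|^2\le\|\Psi_l\|_*^2$, Lemma \ref{l:U} gives
\[
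\big(\Psi_l,(U_{[0,r_1)}+U_{[r_2,\infty)})\Psi_l\big)\le c(2^K\delta^{1/4}+\delta)\|\Psi_l\|_*^2 .
\]
As $l\to\infty$ with $K$ and $\delta$ fixed, \eqref{eq:uas} and the definition of $L$ give
\[
U_{[r_1,r_2)}\le\Big(\frac2{3\pi}+o(1)\Big)\log\lambda\ W_{n,r_2},\qquad\omega(2r_2)\log\lambda\le L+o(1).
\]
Hence, by \eqref{eq:loc2},
\[
(\Psi_l,U_{[r_1,r_2)}\Psi_l)\le\Big(\frac{2L}{3\pi}+o(1)\Big)\big(\sqrt{c_0}+c\sqrt\delta\big)^2\|\Psi_l\|_*^2 .
\]
For $l\le l_0$ we simply use $(\Psi_l,U\Psi_l)\le c2^{l_0+K}\|\Psi_l\|^2$. We insert these bounds into \eqref{eq:fej}, choosing first $K$ large, then $\delta$ small, and then $l_0$ large. It follows that the form bound of $U$ on $\gH_+^0\cap H^{1/2}$ is at most $2c_0L/(3\pi)=L/\Lc$.

For $\psi\in\cD$ we have $\psi=P_+^0\psi+\Qv\psi$, and so
\[
\|U^{1/2}\psi\|\le\|U^{1/2}P_+^0\psi\|+c\|\Qv\psi\|_* .
\]
By Lemma \ref{l:Q}, the form bound on $\cD$ is at most $L/\Lc$ as well.

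\textbf{Lower bound for $0<L<\infty$.} Choose balls $B_k=B(x_k,r_k)$ with
\begin{equation}\label{eq:balls}
r_k\to0,\qquad n(B_k)\log(1/r_k)\to L .
\end{equation}
Let $\Pi=(1+\alp\cdot\bp/|\bp|)/2$. This projection commutes with dilations, and $\|(P_+^0-\Pi)\phi\|_*\le c\|\phi\|$. Let $c_1<c_0$. There is a $\phi=\Pi\phi$ with $\hat\phi\in C_c^\infty(\rz^3\setminus\{0\})$ and $(\phi,|x|^{-1}\phi)>c_1(\phi,|\bp|\phi)$. Otherwise, by density and the preceding estimate, $|x|^{-1}$ would have form bound at most $c_1$ on $\gH_+^0$, contrary to the optimality of \eqref{eq:BR}. Fix $A$ so large that
\[
\int_{|x|<A}\frac{|\phi(x)|^2}{|x|+1/A}\,dx>c_1(\phi,|\bp|\phi),
\]
and put $\phi_k(x)=(Ar_k)^{-3/2}\phi\big((x-x_k)/(Ar_k)\big)$.

Since $u$ is radially decreasing, \eqref{eq:uas} and \eqref{eq:balls} give
\[
U(x)\ge\Big(\frac{2L}{3\pi}+o(1)\Big)\frac1{|x-x_k|+r_k}\qquad\text{for }|x-x_k|<A^2r_k .
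\]
Therefore $(\phi_k,U\phi_k)\ge(2c_1L/(3\pi)+o(1))\|\phi_k\|_*^2$, while $\|\phi_k\|_*\to\infty$ and $\|\phi_k\|$ is constant. Let $\psi_k=\Pvp\phi_k\in\cD$. By Lemma \ref{l:Q},
\[
\|\psi_k-\phi_k\|_*\le\|\Qv\phi_k\|_*+\|(P_+^0-\Pi)\phi_k\|_*=o(\|\phi_k\|_*).
\]
As the form of $U$ is bounded on $H^{1/2}$, the same lower bound holds for $\psi_k$. Letting $c_1\to c_0$ shows that the form bound is at least $L/\Lc$.

\textbf{Lower bound for $L=\infty$.} Now $n$ may have point charges, and Lemma \ref{l:Q} is not available. Choose $B_k$ as in \eqref{eq:balls}, with $r_k\le\min(1,1/\eta_0)$. Let $g\in C_c^\infty(B(0,1))$ be real and normalized, and let $e\in\cz^4$ be a unit vector with $\alpha_1e=e$. Put
\[
\phi(x)=\exp(i\xi x_1)\,g(x)\,e,\qquad\phi_k(x)=r_k^{-3/2}\phi\big((x-x_k)/r_k\big),\qquad\psi_k=\Pvp\phi_k .
\]
Then
\[
r_k(\phi_k,\dv\phi_k)\ge\xi-1-M\big\|g^2*|\cdot|^{-1}\big\|_\infty,
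\]
and we fix $\xi$ so that the right side equals one. By \eqref{eq:HK}, $\|\dv\psi_k\|\le\|\dv\phi_k\|\le c/r_k$. Thus
\[
\frac1{r_k}\le(\phi_k,\dv\phi_k)\le(\psi_k,\dv\psi_k)\le\frac c{r_k}\|\psi_k\|,
\]
so $\|\psi_k\|$ stays away from zero. Since $\phi_k$ is normalized and supported in $B_k$,
\[
\|\one_{B_k}\psi_k\|\ge(\phi_k,\psi_k)=\|\psi_k\|^2\ge1/c .
\]
For large $k$ we have $U\ge n(B_k)\log(1/r_k)/(cr_k)$ on $B_k$. Hence $r_k(\psi_k,U\psi_k)\to\infty$. On the other hand, \eqref{eq:half} with $\eta=1/r_k$ gives
\[
\|\psi_k\|^2\le\|\psi_k\|_*^2\le cr_k\|(\dv+i/r_k)\psi_k\|^2\le c/r_k .
\]
So $U$ has no finite form bound on $\cD$.
\end{proof}

\end{document}
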